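# Temporal chaos in the discrete gravity model of traffic flow: exact conditions and universality

Claude

*Autonomous unpublished manuscript*

Road traffic can be described by following individual vehicles or by counting trips between zones. The standard model of the second kind is the gravity model [1], in which the number of trips between two zones is governed by the cost of travel. Congestion makes this cost depend on the previous day's trips, and the model becomes a nonlinear map [2,3]. For a planner it matters whether this map settles down, oscillates or is chaotic.

Zhang and Jarrett [3] reported only equilibria and oscillations in dimensions one and two, and found chaos numerically in higher dimensions. Shahverdiev and Tadaki [4] argued that one dimension suffices, by relating a special case to the Ricker map. Numerical chaos has since been seen in a different, continuous-time gravity model [5]. Rigorous results exist for route choice by travellers who remember past costs [6,7]. Replicator dynamics with freely chosen payoff matrices is even known to approximate arbitrary flows [8]. The gravity model has neither this memory nor this freedom, since each cost depends only on one flow of the previous day.

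In this report we determine exactly which exponents of the gravity model permit chaos. In one dimension chaos is possible if and only if the deterrence function has a maximum. If networks of any size are allowed, it is possible in every case except exponential deterrence with affine costs. Outside that one case the doubly constrained model approximates every smooth map and has robust strange attractors, even when higher costs always deter travel.

Let $x_e$ be the number of trips in the cell $e=(i,j)$, from origin $i$ to destination $j$. The model is

$$x_{ij}(t+1)=\psi_{ij}(t)\,f\big(c_{ij}(x_{ij}(t))\big),\tag{1}$$

$$c_e(x)=c_e^0\big(1+\alpha(x/q_e)^\gamma\big),\qquad f(c)=c^\mu e^{-\beta c}.\tag{2}$$

The constants $\alpha,\beta,\gamma>0$ and $\mu\in\mathbb R$ are fixed throughout. A *network* is a choice of zones, free-flow costs $c_e^0>0$, capacities $q_e>0$ and positive trip totals. There are three versions of the model:

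- In the unconstrained version $\psi_{ij}=\psi$ fixes the grand total.
- In the singly constrained version $\psi_{ij}=\psi_i$ fixes the row totals.
- In the doubly constrained version $\psi_{ij}=\psi_i\psi'_j$ fixes the row and column totals. The new matrix exists and is unique [9].

Scaling flows and capacities together changes nothing, so the grand total may be normalised to 1 or not, as convenient. Let $P$ be the set of positive matrices with the given totals, and let $T$ be the map (1). It is analytic on $P$ and maps $\overline P$ continuously into $P$. We call it *chaotic* if its topological entropy is positive.

The one-dimensional models are the network with two cells, the doubly constrained $2\times2$ network, and the map with a constant factor $A>0$ studied in [4],

$$x(t+1)=A\,f\big(c(x(t))\big).\tag{3}$$

Write $c(x)=c^0+\kappa x^\gamma$, where $c^0$ and $\kappa$ can be chosen independently. In the variable $z=\gamma\beta c(x)$, the map (3) is exactly

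$$\varphi(z)=a+Lz^pe^{-z},\qquad a=\gamma\beta c^0,\quad p=\mu\gamma,\quad L=\kappa A^\gamma(\gamma\beta)^{1-p}.\tag{4}$$

For $\mu=\gamma=1$ this is the Ricker map with immigration [10]. The additive constant is lost between Eqs. (6) and (7) of [4], and the loss matters. There $\beta c^0$ is identified with the Ricker parameter, which must exceed 2 for chaos. But for $\beta c^0\ge1$ the map (4) is decreasing on $[a,\infty)$ and cannot be chaotic. The conclusion of [4] is nevertheless true, in the following sharp form.

**Theorem 1.** *If $\mu\le0$, every orbit of each one-dimensional model converges to an orbit of period one or two. If $\mu>0$, then for every $\gamma$ each of these models has cycles of all periods, and entropy at least $\log\frac{1+\sqrt5}2$, for a nonempty open set of constants. For suitable constants, (3) also has an absolutely continuous invariant probability measure.*

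*Proof.* For $\mu\le0$ the function $f$ is decreasing, and so is $T$. In the $2\times2$ case this follows from $x'_{11}x'_{22}/(x'_{12}x'_{21})=f_{11}f_{22}/(f_{12}f_{21})$, where primes denote the next day. Hence $T^2$ is increasing and its orbits converge.

Let $\mu>0$. Start from the limiting case in which the first cell has $c^0=0$ and all other cells have the same constant value $\bar f$ of $f$. In the $2\times2$ case take all totals equal to $1/2$. Then $T(x)=\Theta(f(\kappa x^\gamma))$, where $\Theta(y)$ is one of

$$Ay,\qquad \frac{y}{y+\bar f},\qquad \frac{\sqrt y}{2(\sqrt y+\sqrt{\bar f})}.$$

In each case $\Theta(y)=O(\sqrt y)$ for bounded $y$.

Put $x_1=(\mu/\beta\kappa)^{1/\gamma}$ and $x_{k+1}=T(x_k)$. The point $x_2=\Theta(f(\mu/\beta))$ does not depend on $\kappa$. So $x_3$ and $x_4=O((\kappa x_3^\gamma)^{\mu/2})$ are exponentially small in $\kappa$, and for large $\kappa$

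$$x_3,\ x_4<x_1<x_2 .$$

These strict inequalities persist on an open set of true networks, with $c^0$ small and the other capacities large. Since $T(x_3)<x_1<T(x_1)$, some $x_0\in(x_3,x_1)$ has $T(x_0)=x_1$. Then $T^3x_0<x_0<Tx_0<T^2x_0$. This gives all periods [11], and period three gives the entropy bound [12].

For the last claim, note that in the coordinate $\log z$ the map (4) is the composition of $u\mapsto pu-e^u$ and $w\mapsto\log(a+Le^w)$. Their Schwarzian derivatives are

$$-\frac{e^u(p+e^u/2)}{(p-e^u)^2}<0,\qquad -\frac12\Big(1-\frac{L^2e^{2w}}{(a+Le^w)^2}\Big)<0 .$$

Fix a large $L$ and let $0\le a\le p$. There is a unique fixed point $z_*>p$. It is large, so $|\varphi'(z_*)|=(z_*-a)(z_*-p)/z_*>1$. At $a=0$ we have $\varphi^3(p)<p<z_*$, as above. At $a=p$ we have $\varphi^3(p)>z_*$, because $\varphi$ decreases on $[p,\infty)$.

Thus $\varphi^3(p)=z_*$ for some $a\in(0,p)$, and monotonicity then forces $\varphi^2(p)<p$. On $[\varphi^2(p),\varphi(p)]$ we now have a unimodal map with negative Schwarzian derivative whose nondegenerate critical point lands on a repelling fixed point. Such a map has an absolutely continuous invariant probability measure [13]. ∎

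We turn to networks of any size. One pair of exponents never gives chaos. The Lyapunov function used below is the one known for symmetric neural networks [14].

**Theorem 2.** *If $(\mu,\gamma)=(0,1)$, then in all three versions and in every network each orbit converges to an orbit of period one or two. The entropy is zero.*

*Proof.* Normalise the total to 1 and write $\beta c_e(x)=a_e+b_ex$. Put

$$\mathcal E(x,y)=S(x)+S(y)+\sum_e b_ex_ey_e,\qquad S(x)=\sum_e x_e(\log x_e-1+a_e).$$

By the Lagrange conditions, $T(x)$ minimises $\mathcal E(x,\cdot)$ on $P$. The Hessian in $y$ is at least the identity, and $\mathcal E$ is symmetric. Hence $z_n=(x(2n),x(2n+1))$ satisfies

$$\mathcal E(z_{n-1})-\mathcal E(z_n)\ge\tfrac12|z_n-z_{n-1}|^2 .$$

Consider the gradient of $\mathcal E$ along $P\times P$ at $z_n$. Its second component vanishes. Its first component is the projection of the vector with entries $b_e(x_e(2n+1)-x_e(2n-1))$. So $|\nabla\mathcal E(z_n)|\le \text{const}\,|z_n-z_{n-1}|$.

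A sequence that obeys these two estimates and stays in a compact set on which $\mathcal E$ is analytic converges [15, Theorem 2.9]. Its limit $(x,y)$ satisfies $y=Tx$ and $x=Ty$. All invariant measures are therefore carried by fixed points of $T^2$, and the variational principle gives zero entropy. ∎

Our main result is that all other exponents permit every kind of behaviour. From here on we use the maximum norm and its operator norm.

**Theorem 3.** *Let $(\mu,\gamma)\ne(0,1)$. Let $F:\mathbb R^d\to\mathbb R^d$ be any $C^1$ map, let $\Omega\subset\mathbb R^d$ be compact, and let $\delta>0$. Then there are a doubly constrained network with all $\beta c_e^0\ge\mu$, and smooth coordinates $(z,v)\in\mathbb R^d\times\mathbb R^k$ on an open part of $P$, in which $T^6$ is $\delta$-close in $C^1$ to*

$$(z,v)\mapsto(F(z),0)\qquad\text{on }\ \Omega\times[-1,1]^k .$$

The condition $\beta c_e^0\ge\mu$ makes $f$ decreasing over all costs that occur. The mechanism is therefore different from that of Theorem 1. We first show that the model imitates circuits with symmetric couplings. We then drive a cell between two flows at which its cost has different slopes. Such a cell amplifies signals in one direction only, which removes the symmetry behind Theorem 2.

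Call a $C^1$ map $F:\mathbb R^d\to\mathbb R^d$ *$l$-attainable* if the conclusion of Theorem 3 holds for it, for all $\Omega$ and $\delta$, with $T^l$ in place of $T^6$. All limits of maps below are in $C^1$ on compact sets. We use four rules.

(a) Attainability is preserved by limits and by invertible affine changes of variables. If $F$ is $l$-attainable, then $F^j$ is $jl$-attainable.

(b) If $(z,v)\mapsto(F(z),\Psi(z))$ is $l$-attainable, so is $F$.

(c) If $(z,v)\mapsto(F(z,v),v_0)$ is $l$-attainable, so is $F(\cdot,v_0)$.

(d) If $(z,v)\mapsto(F(z),\Psi(v))$ is $l$-attainable and $\Psi$ has a fixed point with nilpotent derivative, then $F$ is $l$-attainable.

Rule (a) follows from the definition and the chain rule, whose estimates do not involve $k$. For (b) use the coordinate $\varepsilon v$, and for (c) use $(v-v_0)/\varepsilon$. As $\varepsilon\to0$, the limit is the required map times the zero map. For (d), magnify $v$ at the fixed point so that $\Psi$ tends to its derivative, and recall that a nilpotent matrix has conjugates tending to zero.

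Put $h_e(x)=-\log f(c_e(x))$. The function $h_e(x)-h_e(0)$ has the form

$$g(x)=By-\mu\log(1+y),\qquad y=\alpha(x/q)^\gamma,\quad B=\beta c^0 .\tag{5}$$

Call $g$ *admissible* if $B>0$ and $B\ge\mu$. Then $g'>0$ for $x>0$, and $g(x/m)$ is admissible for every $m>0$.

A *circuit* consists of a finite tree and finitely many *chords*. Each branch $\tau$ of the tree is oriented and has a resistance $r_\tau\ge0$. Each chord $e$ runs from one vertex, its tail, to another, its head. It has a weight $w_e>0$ and a function $g_e$ that is admissible or zero. Let $n_{\tau e}$ be $1$, $-1$ or $0$ according as the tree path from the head of $e$ to its tail crosses $\tau$ forwards, backwards or not at all. The circuit map is

$$x_e'=w_e\exp\Big(-g_e(x_e)-\sum_{\tilde e}K_{e\tilde e}\,x_{\tilde e}\Big),\qquad K_{e\tilde e}=\sum_\tau r_\tau n_{\tau e}n_{\tau\tilde e},\tag{6}$$

regarded as a map of the variables $\log x_e$.

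**Lemma 1.** *Every circuit map is 1-attainable.*

*Proof.* We build a tree of cells that spans a set of origins and destinations. Make each vertex of the circuit an origin. Replace each branch $\tau$, from $i$ to $i'$, by two cells $(i,j)$ and $(i',j)$ with a new destination $j$, and give $(i,j)$ the resistance $r_\tau$.

For each chord $e$, with tail $i$ and head $i'$, add an origin $i_e$, destinations $j_e,j'_e$, and tree cells $(i,j_e)$, $(i_e,j_e)$, $(i',j'_e)$. Identify $e$ with the cell $(i_e,j'_e)$. Tree cells that have not been given a resistance get resistance zero. Cells that are neither tree cells nor chords are called idle.

For each cell $e$ outside the tree there is a unique matrix $N_e$ with zero row and column sums that equals 1 at $e$ and is otherwise supported on the tree. Its entries $n_{\tau e}$ alternate in sign around the cycle closed by $e$. For chords they reproduce the matrix $K$ of (6). The cells $(i,j_e)$ and $(i_e,j_e)$ have opposite signs in $N_e$ and lie on the cycle of no other chord. Call them the private cells of $e$.

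Take the totals of the matrix that equals $H$ on the tree and $0$ elsewhere, and let $H\to\infty$. The flows outside the tree are coordinates on $P$, and on the tree

$$x_\tau=H+u_\tau,\qquad u_\tau=\sum_en_{\tau e}x_e .$$

A matrix has the form $(a_i+b_j)$ exactly when it is orthogonal to every $N_e$. So (1) is equivalent to

$$\log x'_e+h_e(x_e)+\sum_\tau n_{\tau e}\big[\log(H+u'_\tau)+h_\tau(H+u_\tau)\big]=0.\tag{7}$$

Give the tree cells the costs

$$c_\tau(x)=c_\tau^0+\frac{(r_\tau+1/H)H^{1-\gamma}}{\beta\gamma}\,x^\gamma,\qquad c^0_\tau\ge H .$$

Then

$$h_\tau'(H+u)=\Big(1-\frac{\mu}{\beta c_\tau}\Big)\Big(r_\tau+\frac1H\Big)\Big(1+\frac uH\Big)^{\gamma-1}\longrightarrow r_\tau,$$

uniformly for bounded $u$ and for all $c_\tau^0\ge H$. The constant term in (7) is

$$\omega_e=h_e(0)+\sum_\tau n_{\tau e}[\log H+h_\tau(H)].$$

For a chord, choose $c_e^0$ and $q_e$ to produce $g_e$, letting $q_e\to\infty$ if $g_e=0$. As $c_\tau^0$ varies, $h_\tau(H)$ takes all sufficiently large values. The two private cells therefore let us arrange $\omega_e=-\log w_e$.

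For an idle cell, take $c_e^0\ge H$ so large that $\omega_e\ge H$. Then take $q_e$ so large that its function (5) tends to zero. Use the coordinate $v_e=\log x_e+\omega_e$, so that the flow tends to zero for bounded $v_e$.

Equation (7) now reads as the logarithm of (6) for chords, and as $v'_e=-\sum_{\tilde e}K_{e\tilde e}x_{\tilde e}$ for idle cells, with the sum over chords only. The errors tend to zero in $C^1$ on compact sets of the old and new coordinates. By the implicit function theorem and the uniqueness of $x'$, the map $T$ converges to this limit. Rule (b) removes the idle cells. ∎

Next we let the weights alternate. Let $w_e^{\rm ev}$ be used to compute the flow on even days and $w_e^{\rm od}$ on odd days. If $g_e=0$, we allow one of the two weights to vanish. A chord is *active* on the days when its weight is positive.

**Lemma 2.** *For such a circuit, the map from day 0 to day 2, in the logarithms of the flows active on even days, is 2-attainable.*

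*Proof.* First let all weights be positive. For each chord $e$ with $\Delta=|\log(w^{\rm od}_e/w^{\rm ev}_e)|>0$, attach a new branch of resistance $r$ at its head, and move the head to the new leaf. Join the two ends of this branch by a further chord, the clock.

Give the clock the weight $\Delta/r$ and the function $g(rx/\rho)$, where $g$ is a fixed admissible function with $B>\max(\mu,0)$. Write its flow as $Y/r$. Give $e$ the constant weight $w_e^{\rm ev}$. As $r\to0$, the clock obeys

$$Y'=\Delta\exp(-g(Y/\rho)-Y),$$

and the exponent in (6) for $e$ gains the term $\pm Y$. The orientation of the clock selects the sign. Nothing else changes in the limit.

Both $g(x)$ and $xg'(x)$ lie between positive multiples of $x^\gamma$. So as $\rho\to0$, the quantities $Y(1)$ and $g(Y(1)/\rho)$ tend to zero together with their derivatives in $\log Y(0)$. In the limiting two-day map $Y(2)=\Delta$, and $e$ receives the factor $e^{\pm Y(0)}$ on day 1 and no factor on day 2. Rule (c) sets $Y(0)=\Delta$, which gives the required weights.

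A zero weight is obtained as the limit of a weight $\eta\to0$. If it belongs to even days, use the coordinate $\log(x_e/\eta)$. In the limit this coordinate influences nothing, and rule (b) removes it. ∎

The next lemma is the only place where the exponents are restricted.

**Lemma 3.** *Let $(\mu,\gamma)\neq(0,1)$. There is a sequence of admissible functions $g$ and numbers $a,b>0$ such that*

$$G=\sqrt{ab}\,g'(a),\qquad R=\sqrt{ab}\,g'(b)$$

*satisfy $G\to\infty$ and $GR\to0$.*

*Proof.* Choose $q$ so that $y=x^\gamma$ in (5), and put

$$\sigma(x)=xg'(x)=\gamma y\Big(B-\frac{\mu}{1+y}\Big).$$

Then $G^2=\sigma(a)^2b/a$ and $GR=\sigma(a)\sigma(b)$. Let $\eta\to0$.

If $\gamma\ne1$, fix $B>\max(\mu,0)$, so that $\sigma(x)\asymp x^\gamma$. Take $a=\eta^{1/(1-\gamma)}$ and $b=\eta/a$. Then $G^2\asymp\eta^{-1}$ and $GR\asymp\eta^\gamma$.

If $\gamma=1$ and $\mu>0$, take $B=\mu$, so that $\sigma(x)=\mu x^2/(1+x)$. Take $a=\eta^{-4}$ and $b=\eta^3$. Then $G^2\asymp\eta^{-1}$ and $GR\asymp\eta^2$.

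If $\gamma=1$ and $\mu<0$, take $B=\eta^2$, $a=\eta$ and $b=\eta^{-2}$. Then $\sigma(a)\asymp\eta$ and $\sigma(b)\asymp1$, so $G^2\asymp\eta^{-1}$ and $GR\asymp\eta$. ∎

Now let $W$ be any real $N\times N$ matrix. Write $W_{kj}=-s_{kj}\lambda_{kj}$ with $s_{kj}=\pm1$ and $\lambda_{kj}\ge0$. For $V\in\mathbb R^N$ and $\chi\in\mathbb R^{N\times N}$ put

$$E(V)_{kj}=-s_{kj}e^{V_j},\qquad (\Lambda\chi)_k=\sum_j\lambda_{kj}\chi_{kj}.$$

Then $\Lambda E(V)=We^V$, with the exponential taken componentwise.

**Lemma 4.** *If $(\mu,\gamma)\ne(0,1)$, the map $\Phi(V,\zeta,\chi)=(\Lambda\chi,E(V),\zeta)$ is 2-attainable.*

*Proof.* Take $g,a,b$ from Lemma 3 and put $\varepsilon=G^{-1/5}$. Let $M$ be large and $m=\sqrt M$.

We use a circuit whose tree is a star and whose chords join its leaves. The resistance of a leaf means that of its branch. Two chords meeting at a leaf of resistance $r$ enter each other's exponent in (6) with coefficient $+r$ if one arrives and the other departs. Otherwise the coefficient is $-r$.

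For each $j$, take two leaves $\ell_j,\ell'_j$ of resistance $\varepsilon/\sqrt M$. Join them by a chord from $\ell_j$ to $\ell'_j$ that is active on even days, and write its flow as $e^{V_j}$.

For each pair $(k,j)$, add a directed path of four chords that ends at $\ell_k$. It starts at $\ell'_j$ if $s_{kj}=1$ and at $\ell_j$ if $s_{kj}=-1$. It passes through three new leaves, whose resistances are, in order,

$$\frac{\varepsilon}{\sqrt{Mma}},\qquad\frac{\varepsilon}{\sqrt{Mmb}},\qquad\frac{\varepsilon\lambda_{kj}}M .$$

The second chord of the path is the amplifier. It is active on all days and has the function $g(x/m)$. All other chords have the function zero. Write each active flow of the path as $X\exp(\xi/\sqrt X)$, with reference value $X$ and coordinate $\xi$ as follows.

| chord | days | $X$ | $\xi$ |
|---|---|---|---|
| first | odd | $M$ | $\xi_1$ |
| second | even | $ma$ | $\xi_2$ |
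| second | odd | $mb$ | $\xi_3$ |
| third | even | $M$ | $\xi_4$ |
| fourth | odd | $M$ | $\xi_5$ |

Each active flow has its own weight. Choose it so that the corresponding $V_j$ or $\xi$ is zero when the previous day's flows have their reference values. For this purpose the reference value of $e^{V_j}$ is $0$.

As $M\to\infty$, each flow in the table differs from $X$ by $\sqrt X(\xi+o(1))$. Two such flows on consecutive days that meet at a leaf of resistance $r$ are therefore coupled with strength $r\sqrt{X\tilde X}$.

Only the amplifier is coupled to its own previous flow. The part of this coupling due to the resistances is $O(\sqrt{m/M})$ and tends to zero. The part due to $g$ contributes to $\xi_3'$ the term

$$-\sqrt{mb}\,\big[g(ae^{\xi_2/\sqrt{ma}})-g(a)\big]\longrightarrow-G\xi_2,$$

and in the same way it contributes $-R\xi_3$ to $\xi_2'$. Dropping the index $kj$ where possible, the limiting equations are

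$$\begin{aligned}
\xi_1'&=\varepsilon s\,e^{V_j}+\varepsilon\xi_2, & \xi_2'&=\varepsilon\xi_1-R\xi_3,\\
\xi_3'&=-G\xi_2+\varepsilon\xi_4, & \xi_4'&=\varepsilon\xi_3+\varepsilon\lambda\xi_5,\\
\xi_5'&=\varepsilon\lambda\xi_4+\varepsilon e^{V_k},\qquad & V_k'&=\varepsilon\sum_j\xi_5^{kj}+\varepsilon\sum_is_{ik}\xi_1^{ik}.
\end{aligned}$$

The left column gives the step from an even day to an odd day, and the right column gives the next step. Their composition is 2-attainable by Lemma 2 and rule (a).

Substitute $(\xi_1,\dots,\xi_5)=(\varepsilon\theta_1,\varepsilon^2\theta_2,\varepsilon^{-3}\theta_3,\varepsilon^{-2}\theta_4,\varepsilon^{-1}\theta_5)$. Since $G=\varepsilon^{-5}$, we obtain

$$\begin{aligned}
\theta_1'&=s\,e^{V_j}+\varepsilon^2\theta_2, & \theta_2'&=\theta_1-GR\,\theta_3,\\
\theta_3'&=-\theta_2+\varepsilon^2\theta_4, & \theta_4'&=\theta_3+\varepsilon^2\lambda\theta_5,\\
\theta_5'&=\lambda\theta_4+\varepsilon^2e^{V_k},\qquad & V_k'&=\sum_j\theta_5^{kj}+\varepsilon^2\sum_is_{ik}\theta_1^{ik}.
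\end{aligned}$$

By Lemma 3 we may let $\varepsilon\to0$ and $GR\to0$ together. In the variables $\zeta=-\theta_2$ and $\chi=\theta_4$, the limiting two-day map is $\Phi$. ∎

The remaining step uses the low-rank factorisation known from the theory of recurrent neural networks [16].

*Proof of Theorem 3.* First suppose that $F(z)=Ce^{Dz}$, where $C$ is a $d\times N$ matrix and $D$ is an injective $N\times d$ matrix. Suppose also that $F$ has a fixed point $z_*$ with $F'(z_*)=0$. Apply Lemma 4 with $W=DC$. Then

$$\Phi^3=(\Lambda E)\times(E\Lambda)\times(E\Lambda)$$

is 6-attainable.

The point $V_*=Dz_*$ is fixed by $\Lambda E$. The derivative there is $DJ$, where $J=C\,\mathrm{diag}(e^{V_*})$. Since $JD=F'(z_*)=0$, its square vanishes. Hence $E(V_*)$ is a fixed point of $E\Lambda$ with nilpotent derivative.

By rule (d), the map $V\mapsto DCe^V$ is 6-attainable. Write $V=Dz+v$, with $v$ in a complement of the range of $D$. This map becomes $(z,v)\mapsto(Ce^{Dz+v},0)$, and rule (c) shows that $F$ is 6-attainable.

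It remains to show that such maps are dense. Finite sums of exponentials $e^{a\cdot z}$ approximate all polynomials, by difference quotients in $a$. They therefore approximate all $C^1$ maps on compact sets.

Given a general $F$ and a ball, modify $F$ outside the ball so that it is constantly equal to $z_*$ near some distant point $z_*$. Approximate the modified map by exponential sums. Then correct the value and derivative at $z_*$ by small vector multiples of $1$ and $e^{z_i-z_{*i}}-1$. Adding terms with zero coefficients makes $D$ injective. Rule (a) completes the proof. ∎

**Corollary.** *Let $(\mu,\gamma)\ne(0,1)$, and let $d\ge1$ and $\nu\ge2$ be integers. For a nonempty open set of doubly constrained networks with a fixed set of zones, $T$ has a uniformly hyperbolic attractor with $d$ unstable directions and entropy $(d/6)\log\nu$ or more. Lebesgue almost every orbit in its open basin has $d$ positive Lyapunov exponents and is distributed according to a Sinai–Ruelle–Bowen measure.*

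*Proof.* Choose $F$ on $(\mathbb R^2)^d$ so that, near the unit torus, it acts in polar coordinates by $(r_i,\theta_i)\mapsto(1,\nu\theta_i)$. Theorem 3 gives a region $Q$, the product of $\mathbb T^d$ and a cube, on which $T^6$ is arbitrarily $C^1$-close to $(\theta,v)\mapsto(\nu\theta,0)$.

The map $T$ is injective. Indeed, if $Tx=Ty$, the matrix $h_e(x_e)-h_e(y_e)$ has the form $(a_i+b_j)$ and is therefore orthogonal to $x-y$. Since every $h_e'>0$, this forces $x=y$. The same argument for tangent vectors shows that $T$ is an immersion. So $T^6$ embeds $Q$ into its interior. This property and the $C^1$ estimate persist for nearby networks.

We are now in the situation of the Smale solenoid [17]. Constant cones around the $\theta$ and $v$ directions show that $\bigcap_nT^{6n}Q$ is hyperbolic with $d$ unstable directions. Complete orbits in $Q$ correspond one-to-one to complete orbits of $\theta\mapsto\nu\theta$ by shadowing: solving for $\theta$ backwards and for $v$ forwards in time is a contraction. So on this set $T^6$ is conjugate to the inverse limit of $\theta\mapsto\nu\theta$, which is transitive and has entropy $d\log\nu$.

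A transitive hyperbolic attractor of a $C^2$ map that is a diffeomorphism near it carries a Sinai–Ruelle–Bowen measure, which describes almost every orbit in its basin [18]. Taking the union of the six images of this set under $T$ gives the claim. ∎

Thus a one-dimensional gravity model can be chaotic exactly when $\mu>0$, and some gravity network is chaotic exactly when $(\mu,\gamma)\ne(0,1)$. In particular, purely exponential deterrence with the usual quartic costs admits robust chaos. The networks of Theorem 3 are large and their constants are of very different sizes. We do not determine the smallest chaotic network for $\mu\le0$, nor whether one exists without the double constraint.

The results also indicate how chaos can be controlled. In one dimension it is removed by raising every free-flow cost to at least $\mu/\beta$, since the map is then decreasing. Theorem 3 shows that this remedy fails in large networks. Within the family (2), the only choice of exponents that excludes chaos in every network is exponential deterrence with affine costs.
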